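\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline{u}}

\begin{document}
\title{The Kawahara Equation: A Sharp Existence Criterion for Traveling Waves Joining Periodic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traveling waves of the Kawahara equation that approach different periodic waves at $\pm\infty$ have been computed numerically, and necessary jump conditions for them are known. We determine exactly which speeds, constants of integration and dispersion coefficients admit such waves. The profile equation scales to $u''''+Pu''+u-u^2=0$, and we prove that the waves exist if and only if $P>-2$. This includes the whole range $P\ge2$, in which there is no hyperbolic equilibrium. The proof uses no small parameter and no numerical computation. A key step is to show that, for every $P$, no nonconstant bounded solution has energy as large as that of the saddle-center. This also proves a conjecture of Sprenger, Bridges and Shearer: a constant state can be joined to a periodic wave only if none of its spatial eigenvalues is real.
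\end{abstract}

\section{Introduction}

The Kawahara equation
\begin{equation}\label{pde}
U_t+UU_x+\alpha U_{xxx}+U_{xxxxx}=0
\end{equation}
governs long waves of small amplitude when third and fifth order dispersion are comparable, as for capillary-gravity waves near the critical Bond number. Sprenger, Bridges and Shearer \cite{SBS}, extending work of Sprenger and Hoefer \cite{SH} for $\alpha=0$, studied traveling waves (TWs) of \eqref{pde} that pass from one periodic wave to another. They proved that the far-field waves must satisfy three jump conditions, and they constructed examples numerically. In this paper we prove that such TWs exist, and we find the exact range of parameters in which they do.

\subsection{Preliminaries}

\subsubsection{Traveling waves and scaling}

A TW $U=f(\xi)$, $\xi=x-ct$, satisfies
\begin{equation}\label{tw}
-cf+\tfrac12f^2+\alpha f''+f''''=A
\end{equation}
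for a constant $A$. A \emph{periodic wave} is a nonconstant periodic solution of \eqref{tw}. Two periodic waves are \emph{distinct} if they are not translates of each other. A solution $f$ \emph{joins} $f_-$ to $f_+$ if $f-f_\pm\to0$ as $\xi\to\pm\infty$.

Put $D=c^2+2A$. Averaging \eqref{tw} over a period shows that $D$ is the mean of $(f-c)^2$, so periodic waves require $D>0$. The substitution
\[
f(\xi)=c+\sqrt D\,\bigl(1-2u(D^{1/8}\xi)\bigr),\qquad P=\alpha D^{-1/4},
\]
then gives
\begin{equation}\label{ode}
u''''+Pu''+u-u^2=0 .
\end{equation}
From now on, $x$ denotes the independent variable in \eqref{ode}.

\subsubsection{Hamiltonian structure}

Equation \eqref{ode} conserves the Hamiltonian, or energy,
\begin{equation}\label{energy}
E=u'u'''-\tfrac12u''^2+\tfrac P2u'^2+F(u),\qquad F(u)=\tfrac12u^2-\tfrac13u^3 .
\end{equation}
It is also reversible, so a solution is even about any point at which $u'=u'''=0$.

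The equilibrium $u=1$ has $E=\frac16$ and is a saddle-center for all $P$. The equilibrium $u=0$ has $E=0$, and its eigenvalues solve $\lambda^4+P\lambda^2+1=0$. They are real for $P\le-2$, form a complex quadruple for $|P|<2$ (a saddle-focus), and are purely imaginary for $P\ge2$.

A \emph{horseshoe} is a compact hyperbolic set in an energy level on which an iterate of a Poincar\'e map is conjugate to the full shift on two symbols. It contains infinitely many hyperbolic periodic orbits, with unbounded periods. Any two of them are connected by a heteroclinic orbit that is transverse within the level. Horseshoes persist under small changes of $P$ and $E$.

\subsection{Background}

The connections in \cite{SBS,SH} are numerical. More recently, Bridges, Lloyd, Ratliff and Sprenger \cite{BLRS} related such connections to a codimension two singularity in families of periodic orbits, using a modulation normal form and numerical continuation.

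When $|P|<2$, rigorous information comes from the saddle-focus. Devaney \cite{De} showed that a transverse homoclinic orbit to a saddle-focus produces horseshoes. Buffoni, Champneys and Toland \cite{BCT} verified this hypothesis for \eqref{ode} when $P$ is slightly greater than $-2$. Buffoni and S\'er\'e \cite{BS} obtained chaotic dynamics under a much weaker global nondegeneracy condition. For $P\le-2$, monotonicity methods show that the dynamics is simple \cite{AT,BCT,vdB}.

For $P\ge2$ there is no saddle-focus. As $P\to\infty$, the equation is integrable to all algebraic orders near its bounded slow motions. Homoclinic orbits to small periodic waves, and exponentially small splitting, have been studied in that limit \cite{JBL,Lo}. The nonexistence of a single-hump homoclinic orbit to the saddle-center in the singularly perturbed equation goes back to Hammersley and Mazzarino \cite{HM} and Amick and McLeod \cite{AM}. Fifth order models with other nonlinearities can have such orbits \cite{BGLP}. Small quasi-periodic TWs with $P>2$ were recently constructed by Iepishkina and Zhao \cite{IZ}. We know of no earlier result that gives connections between distinct periodic waves for every $P\ge2$.

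\subsection{Main results and outline}

\begin{theorem}\label{T1}
Equation \eqref{tw} has a solution joining two distinct periodic waves if and only if
\[
\alpha\ge0\ \text{ and }\ c^2+2A>0,\qquad\text{or}\qquad \alpha<0\ \text{ and }\ c^2+2A>\alpha^4/16 ,
\]
that is, if and only if $D>0$ and $P>-2$. For each $P>-2$ there is $E_0>0$ such that every energy level $0<E<E_0$ of \eqref{ode} contains a horseshoe. Each such level therefore carries infinitely many periodic waves, any two of which are joined by a TW.
\end{theorem}

\begin{theorem}\label{T2}
For every $P\in\R$, the only solution of \eqref{ode} on $\R$ with $E\ge\frac16$ is $u\equiv1$. In particular, for no $\alpha$ does \eqref{pde} have a solitary wave, with any number of humps, whose speed exceeds its background value.
\end{theorem}

The third result was conjectured in \cite[\S3.3.1 and \S5]{SBS}.

\begin{theorem}\label{T3}
If a TW with speed $c$ joins a constant $\ub_s$ to a periodic wave, then the equilibrium $\ub_s$ of \eqref{tw} has no real eigenvalue. Thus $c<\ub_s$, and $c<\ub_s-\alpha^2/4$ if $\alpha<0$.
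\end{theorem}

Section~\ref{S2} collects properties of bounded solutions and treats $P\le-2$. Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{S3}. In Section~\ref{S4} we take $P\ge0$ and show that the periodic waves born at the saddle-center continue, as hyperbolic orbits, down to $E=0$.

Theorem~\ref{T1} is proved in Section~\ref{S5}. For $P\ge0$, shooting gives a homoclinic orbit to one of these periodic waves. The difficulty is to show that the stable and unstable manifolds do not coincide, since their splitting is expected to be exponentially small for large $P$. We do not estimate the splitting. We show instead that coincidence at infinitely many energies would propagate analytically up to $E=\frac16$, which Theorem~\ref{T2} forbids. The range $-2<P<0$ overlaps with the saddle-focus theory cited above, and we include a short direct proof for it.

\section{Bounded Traveling Wave Solutions}\label{S2}

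\subsection{A priori bounds and oscillation}

\begin{lemma}\label{bound}
(a) If $u$ solves \eqref{ode} on $[x_0-1,x_0+1]$, then $u,u',u'',u'''$ are bounded at $x_0$ by a constant depending only on $P$.

(b) A solution cannot blow up at a finite point while remaining bounded above.
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be a cutoff supported in the interval and equal to one on its middle half. Multiplying \eqref{ode} by $\chi^8$ and integrating by parts gives $\int\chi^8u^2\le C\int\chi^4|u|$. Hence $\int\chi^8u^2$ is bounded.

By variation of constants,
\[
u(x)=u_{\rm lin}(x)+\int_{x_0}^xk(x-s)u(s)^2\,ds,
\]
where $u_{\rm lin}$ and $k$ solve the linear part of \eqref{ode} and $k(s)\sim s^3/6$ as $s\to0$. So $u_{\rm lin}$ is bounded in $L^2$ on the middle half. It lies in a fixed four-dimensional space and has the same data at $x_0$ as $u$. This proves (a).

For (b), take $x_0$ close to the endpoint, so that the integral is nonnegative. Then $u$ is bounded below. If it is also bounded above, the formula bounds its derivatives.
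\end{proof}

We call a solution \emph{global} if it is defined on $\R$. By the lemma, global solutions are uniformly bounded with their derivatives, and they form a compact set under locally uniform convergence. If one has a limit at $+\infty$ or $-\infty$, the limit is an equilibrium with the same energy. For a global solution, moreover,
\begin{equation}\label{mean}
\int_{x_1}^{x_2}(u^2-u)\,dx=\bigl[u'''+Pu'\bigr]_{x_1}^{x_2}\quad\text{is bounded independently of }x_1,x_2 .
\end{equation}

\begin{lemma}\label{osc}
Let $P>-2$.

(a) A nonzero solution that tends to $0$ as $x\to\infty$ changes sign at arbitrarily large $x$.

(b) Given $E_1<\frac16$, there is $L$ such that, for every nonconstant solution with $E\le E_1$, $u'$ changes sign on every interval of length $L$.
\end{lemma}

\begin{proof}
There are $\delta,L_0>0$ such that every nontrivial solution of $\phi''''+P\phi''+h(x)\phi=0$, with $|h-1|\le\delta$, changes sign on every interval of length $L_0$. Otherwise, normalizing the data at midpoints and passing to a limit, we would obtain a nontrivial solution of one sign on $\R$ with $h\equiv1$. This is impossible, since the characteristic equation has no real root.

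Taking $\phi=u$ and $h=1-u$ proves (a). If (b) fails, Lemma~\ref{bound} gives solutions that are monotone and arbitrarily close to a constant on arbitrarily long intervals. In the limit the constant is an equilibrium with $E\le E_1$, so it is $0$. Taking $\phi=u'$ and $h=1-2u$ gives a contradiction.
\end{proof}

The range $P\le-2$ is settled by the monotonicity argument of \cite{AT,BCT,vdB}, which we recall.

\begin{proposition}\label{none}
If $P\le-2$, a global solution with two critical points is periodic. Hence no solution joins a periodic wave to a constant or to a distinct periodic wave.
\end{proposition}

\begin{proof}
Choose $\nu_1,\nu_2>0$ with sum $-P$ and product $1$. Then \eqref{ode} reads $u''=\nu_1u+w$, $w''=\nu_2w+u^2$. Boundedness gives $w\le0$ and then $u\ge0$.

Suppose $u'(0)=0$ and $u'''(0)\ne0$. After a reflection, $u'''(0)>0$. The functions $d_1(x)=u(x)-u(-x)$ and $d_2(x)=w(x)-w(-x)$ satisfy
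\[
d_1''=\nu_1d_1+d_2,\qquad d_2''=\nu_2d_2+(u(x)+u(-x))\,d_1,
\]
with $d_1=d_1'=d_2=0$ and $d_2'>0$ at $x=0$. They are therefore positive, increasing and convex for $x>0$, which contradicts boundedness. So $u$ is even about every critical point, and two such points make it periodic. Finally, a solution asymptotic to a periodic wave has infinitely many critical points.
\end{proof}

\subsection{Critical points and laps}\label{crit}

At a critical point of $u$ we have $u''^2=2(F(u)-E)$. For $0\le E<\frac16$, let
\[
\ell_1\le0\le\ell_2<1<\ell_3\le\tfrac32
\]
be the roots of $F=E$. When $E=0$ they are $0,0,\frac32$, and otherwise $\ell_1<0<\ell_2$. There is no critical value in the \emph{gap} $(\ell_1,\ell_2)$ or above $\ell_3$.

A critical point is degenerate ($u''=0$) exactly when its value is one of the $\ell_i$. If $u'''\ne0$ there, $u$ passes through the point strictly monotonically. If $u'''=0$, then $u''''=-F'(u)$. In that case the point is a strict minimum at level $\ell_1<0$ or $\ell_3$, a strict maximum at level $\ell_2>0$, and $u\equiv0$ if the level is $0$.

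A global solution cannot exceed $\ell_3$, since it would then tend monotonically to a limit greater than $1$ in one direction. So, for nonconstant global solutions,
\begin{equation}\label{strict}
u<\ell_3\ \text{ everywhere},\qquad\text{and}\qquad u\ge\ell_2\ \text{ everywhere}\ \Longrightarrow\ u>\ell_2\ \text{ everywhere}.
\end{equation}

A \emph{lap} is the part of a solution between consecutive critical points. Following Peletier and Troy \cite{PT} and van den Berg and Vandervorst \cite{BV}, we regard $\rho=|u'|^{3/2}$ as a function of $u$ wherever $u'\ne0$. Then \eqref{energy} becomes
\begin{equation}\label{rho}
\rho_{uu}=-\tfrac32(F(u)-E)\rho^{-5/3}-\tfrac34P\rho^{-1/3}.
\end{equation}
The next lemma is a form of the twist property in \cite{BV}.

\begin{lemma}\label{twist}
Let $P\ge0$, let $E$ be arbitrary, and let $x_0$ be a critical point with $u''u'''\ne0$. Call the side of $x_0$ on which $u''(x_0)u'''(x_0)(x-x_0)>0$ fast, and the other side slow. Suppose that on the slow side $u$ reaches a level $\ell$ with no intervening critical point, and that $F\ge E$ between $u(x_0)$ and $\ell$. Then on the fast side $u$ passes strictly beyond $\ell$ before it has another critical point.
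\end{lemma}

\begin{proof}
Taylor expansion gives
\[
u'^2=2u''(x_0)(u-u(x_0))+\tfrac23u''(x_0)u'''(x_0)(x-x_0)^3+O((x-x_0)^4).
\]
So $\rho_{\rm fast}-\rho_{\rm slow}$ vanishes at $u(x_0)$ and is positive nearby. The right side of \eqref{rho} is nondecreasing in $\rho$, so this difference is convex while it is positive. It therefore increases with $|u-u(x_0)|$ all the way to $\ell$.
\end{proof}

We also need to follow solutions through degenerate critical points at level zero.

\begin{lemma}\label{zero}
Suppose a solution has $u=u'=u''=0$ and $u'''\ne0$ at $x_0$. On a fixed small neighborhood of $x_0$, all nearby solutions have the following properties.

(a) If $E\ge0$, then $u$ changes sign at each of its zeros, in the direction given by the sign of $u'''$.

(b) If $E=0$, then $u'$ has exactly two zeros, counted with multiplicity.
\end{lemma}

\begin{proof}
Write \eqref{energy} as $u'(u'''+\frac P2u')=E+\frac12u''^2-F(u)$. The bracket has the sign of $u'''$. At a zero of $u$ we obtain $u'u'''\ge0$, and $u'=0$ forces $u''=0$. This gives (a). If $E=0$, then $u'u'''\le0$ at the unique nearby zero of $u''$. Since $u'$ is strictly convex or strictly concave, (b) follows.
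\end{proof}

Let $P>-2$ and $E=0$, and start a solution at a nondegenerate critical point $x_0=0$. List the zeros of $u'$ with multiplicity as $x_0<x_1\le x_2\le\cdots$, and put
\[
q_j=u(x_j),\qquad z_j=u'''(x_j).
\]
We say that $x_n$ \emph{exists} if the list reaches index $n$ and $u<\frac32$ on $[0,x_n]$. If $x_n$ exists and is a local maximum, then $x_{n+1}$ exists, by Lemmas~\ref{bound}(b) and~\ref{osc}(b).

\begin{lemma}\label{cont}
The set of initial data for which $x_n$ exists is open, and $x_n,q_n,z_n$ are continuous on it. If the data approach a boundary point of this set at which $x_{n-1}$ exists, then $q_n\to\frac32$ and $z_n$ tends to a positive limit.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{zero}(b). For the second, the points $x_n$ are bounded by Lemma~\ref{osc}(b). By Lemma~\ref{bound}(b), the limiting solution extends past any of their limit points $x_*$. It is monotone on $[x_{n-1},x_*]$, and $u'(x_*)=0$. If $u(x_*)<\frac32$, then $x_n$ would exist for this solution. So $u$ increases to a degenerate critical point at level $\frac32$, which requires $u'''(x_*)>0$.
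\end{proof}

\section{Equilibrium to Periodic Waves}\label{S3}

In this section $P$ is arbitrary. Let $\lambda>0$ solve $\lambda^4+P\lambda^2=1$, and put $\kappa=\lambda^{-4}$ and $y(x)=\kappa(1-u(x/\lambda))$. The saddle-center moves to $y=0$, and
\begin{equation}\label{yeq}
y''''+(\kappa-1)y''-\kappa y+y^2=0,
\end{equation}
with energy
\[
\mathcal E=\kappa^3(E-\tfrac16)=y'y'''-\tfrac12y''^2+\tfrac{\kappa-1}2y'^2-\tfrac\kappa2y^2+\tfrac13y^3 .
\]
The functions $g=y-y''$ and $v=y''+\kappa y$ satisfy
\begin{equation}\label{gv}
g''+\kappa g=y^2,\qquad v''-v=-y^2 .
\end{equation}

\subsection{The unstable manifold of the saddle-center}

In this subsection we allow all $\kappa\ge0$ in \eqref{yeq}. The positive branch of the unstable manifold is
\[
y=Y(t)=\sum_{n\ge1}(-1)^{n-1}b_nt^n,\qquad t=e^x,
\]
where $b_1=1$ and $(n^2-1)(n^2+\kappa)b_n=\sum_{j=1}^{n-1}b_jb_{n-j}$. Put $N=\kappa+4$. Since $\sum_jj(n-j)=n(n^2-1)/6$, induction gives $0<b_n\le n(6N)^{1-n}$. So $Y$ is holomorphic for $|t|<6N$ and depends continuously on $\kappa$.

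\begin{proposition}\label{first}
This solution has a first critical point $x_1$, and
\[
e^{x_1}<6N,\qquad y''(x_1)<0,\qquad y'''(x_1)<0 .
\]
\end{proposition}

\begin{proof}
Where $y>0$, put $r=y'/y$ and $V=2g-3y(1-r^2)$. Direct differentiation gives
\begin{equation}\label{rV}
r'=-\frac{g+V}{3y},\qquad V'=2g'-r(4g+V).
\end{equation}
The relation $\mathcal E=0$ can be written as
\[
6rg'=2y^2+6g-3g^2/y-(\kappa+1)(2g-V).
\]
From \eqref{gv} and \eqref{rV} we have
\[
V''=2y^2-2\kappa g-6rg'+(r^2-r')(4g+V),\qquad r^2-r'=1+\frac{2V-g}{3y}.
\]
Combining the last three identities,
\begin{equation}\label{Veq}
V''+\kappa V=\frac{(g+V)(5g+2V)}{3y}.
\end{equation}
Now define
\[
I=\frac{V(10g^2+2gV+V^2)}{6y}-\frac12V'^2-\frac\kappa2V^2,\qquad \psi=\frac{1-r}{1+r}.
\]
In differentiating $I$, substitute \eqref{Veq} and $2g'=V'+r(4g+V)$. The terms containing $V'$ cancel. Together with \eqref{rV}, this gives
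\begin{equation}\label{Ipsi}
I'=\frac{rgV(5g+2V)}{y},\qquad \psi'=\psi+\frac{V}{y(1+r)^2}.
\end{equation}
Since $b_2=1/(3N)$, as $t\to0$ we have
\[
r\to1,\qquad g\sim\frac{t^2}N,\qquad \psi\sim\frac t{6N},\qquad V\sim\frac{5t^3}{3N^2(\kappa+9)},\qquad I\to0 ,
\]
where the expansion of $V$ is read off from \eqref{Veq}.

Let $(-\infty,x_1)$ be the maximal interval on which $y,r,g,V$ are positive. On it, $\psi<1$, and $\psi e^{-x}$ increases strictly from $1/(6N)$. Hence $e^{x_1}<6N$, and the solution is regular at $x_1$. By \eqref{Ipsi}, $I(x_1)>0$. Since $I\le0$ wherever $V=0$, we have $V(x_1)>0$. Also $r<1$ by \eqref{rV}, so $2g=V+3y(1-r^2)>0$ at $x_1$. The only remaining possibility is $r(x_1)=0$. At that point $y''=y-g=-\frac12(y+V)<0$.

To treat $y'''(x_1)$, we play evenness against continuation to complex $x$, an idea we take from \cite{AM,HM}. If $y'''(x_1)=0$, then $y$ is even about $x_1$. With $t_1=e^{x_1}$, this means that $Y(t)=Y(t_1^2/t)$ on an annulus around the circle $|t|=t_1$, which lies inside the disc of convergence. The identity extends $Y$ holomorphically to the Riemann sphere, so $Y$ would be constant.

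Thus $y'''(x_1)\ne0$ for all $\kappa\ge0$. This number is continuous in $\kappa$, because $x_1$ is a simple zero of $y'$. When $\kappa=0$, \eqref{gv} gives $g'>0$, so $y'''(x_1)=-g'(x_1)<0$. The sign is therefore negative for all $\kappa$.
\end{proof}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $y\not\equiv0$ be a global solution with $\mathcal E\ge0$. Since $v$ is bounded, \eqref{gv} gives
\[
v(x)\pm v'(x)=\int_0^\infty e^{-s}y(x\pm s)^2\,ds>0 .
\]
The identity
\[
2(1+\kappa)\mathcal E=v'^2-v^2-g'^2-\kappa g^2+\tfrac23(1+\kappa)y^3
\]
then shows that $y>0$ everywhere.

At a critical point, $y''^2=\frac23y^3-\kappa y^2-2\mathcal E$, so $y\ge\frac32\kappa$. Hence $y$ is strictly monotone on each component of $\{y<\frac32\kappa\}$, and every such component is unbounded. By \eqref{mean}, this set meets every half-line. It follows that $y$ is monotone near both ends of $\R$. Its limits are equilibria with $\mathcal E\ge0$, so both are $0$.

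The center manifold of $y=0$ is filled with Lyapunov periodic orbits. So an orbit can tend to $0$ only along the one-dimensional stable or unstable manifold. Thus $y(x)$ and $y(-x)$ are both translates of $Y(e^x)$, and $y$ is even about some point. By Proposition~\ref{first}, that point is not the first critical point. Hence there is a second one.

We return to the variable $u$. We have $E=\frac16$, a first critical point $x_1$ at which $u''>0$ and $u'''>0$, and a second critical point $x_2$ with $u(x_1)<u(x_2)\le-\frac12$.

If $P\ge0$, this contradicts Lemma~\ref{twist} with $\ell=u(x_2)$. Indeed, the slow side is $x<x_1$, where $u$ runs monotonically to $1$, and $F\ge\frac16$ on $(-\infty,-\frac12]$. If $P<0$, then $u''''=|P|u''+u^2-u$ is positive as long as $u<0$ and $u''\ge0$. So $u'''$, $u''$ and $u'$ stay positive on $(x_1,x_2]$, again a contradiction.

Finally, a solitary wave on a background $\ub_s<c$ has $\ub_s=c-\sqrt D$, which corresponds to $u=1$. Its energy would be $\frac16$.
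\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The periodic wave forces $D>0$. The constant corresponds to $u=0$ or $u=1$, and Theorem~\ref{T2} excludes the latter. So $\ub_s=c+\sqrt D$. Proposition~\ref{none} gives $P>-2$, and therefore no eigenvalue is real. For $\alpha<0$, the inequality $P>-2$ reads $\sqrt D>\alpha^2/4$.
\end{proof}

\begin{corollary}\label{top}
If $E<\frac16$ is sufficiently close to $\frac16$, the only global solution with energy $E$, up to translation, is the Lyapunov periodic orbit near $u=1$.
\end{corollary}

\begin{proof}
By compactness, translation invariance and Theorem~\ref{T2}, global solutions converge to the saddle-center uniformly on $\R$ as $E\to\frac16$. They therefore lie on its center manifold. The energy has a nondegenerate maximum on that manifold at the equilibrium, so each nearby lower level is a single periodic orbit.
\end{proof}

\section{Periodic Traveling Waves and Their Floquet Multipliers}\label{S4}

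Throughout this section, $P\ge0$ and $0\le E<\frac16$. A \emph{simple wave} is a periodic solution with values in $(\ell_2,\ell_3)$ that has one minimum and one maximum per period and is even about both.

\subsection{The action of a lap}

We use the generating function of \cite{BV}, and derive the properties that we need. Consider an increasing lap on $[0,T]$ from $q$ to $Q$, both in $(\ell_2,\ell_3)$. Let $z=u'''(0)$, and let $\phi=\partial u/\partial z$ at fixed $q$ and $E$. In terms of $\eta=(\phi/u')'$, the linearization of \eqref{energy} is
\[
(u'^2\eta')'=\bigl(4(F(u)-E)+Pu'^2\bigr)\eta .
\]
Near $x=0$ we have $\phi/u'\sim x^2/(6u''(0))$. Hence $\phi/u'$, $\eta$ and $u'^2\eta'$ are positive and increasing on $(0,T)$. If $\phi(T)$ were zero, then $\phi/u'$ would be analytic at $T$, and $u'^2\eta'$ would vanish there. Therefore $\partial Q/\partial z=\phi(T)>0$.

Nearby laps are thus parameterized analytically by $(q,Q,E)$. Let $S(q,Q)$ be the value on such a lap of the action
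\[
J[u]=\int\Bigl(\tfrac12u''^2-\tfrac P2u'^2+F(u)-E\Bigr)dx
=\int_q^Q\Bigl(\tfrac29\rho_u^2-\tfrac P2\rho^{2/3}+(F-E)\rho^{-2/3}\Bigr)du .
\]
With subscripts denoting partial derivatives, the first variation formula gives
\begin{equation}\label{gen}
S_1=u'''(0),\qquad S_2=-u'''(T),\qquad S_{12}=1/\phi(T)>0 .
\end{equation}
Simple waves correspond to critical points of $S$.

The second expression for $J$ is convex in $\rho$, and \eqref{rho} is its Euler--Lagrange equation. Consequently,
\begin{equation}\label{min}
S(q,Q)\le J[\tilde u]
\end{equation}
for every smooth function $\tilde u$ that increases from $q$ to $Q$, on an interval of any length, with nondegenerate critical points at the ends and no others. The boundary terms $\rho_u(\tilde\rho-\rho)$ in this convexity argument vanish. Indeed, at distance $h$ from $q$ or $Q$, both $\rho$ and $\tilde\rho$ are $O(h^{3/4})$, and $\rho_u=O(h^{-1/4})$.

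\subsection{Averages over a period}

Let $u$ be a simple wave, and let a bar denote the average over a period. Put
\[
\epsilon=1-\ub,\qquad \beta=P\,\overline{u'^2}\ge0,\qquad K=\overline{u''^2}-\beta .
\]
Averaging \eqref{ode}, $u$ times \eqref{ode}, and \eqref{energy} gives
\begin{equation}\label{av}
\overline{u^2}=\ub,\qquad K=\overline{u^3}-\ub=\overline{u(u-1)^2}>0,\qquad 6E=\ub-11K-6\beta .
\end{equation}
The variance of $u$ is $\ub\epsilon$, so $\epsilon>0$.

Since $u>0$, we can also average \eqref{ode} divided by $u$, and \eqref{energy} divided by $u^2$. With $r=u'/u$, the results are
\begin{gather*}
\overline{r^4}-\overline{r'^2}+P\,\overline{r^2}+1-\ub=0,\\
\tfrac12\overline{r^4}-\tfrac32\overline{r'^2}+\tfrac P2\overline{r^2}+\tfrac12-\tfrac13\ub=E\,\overline{u^{-2}} .
\end{gather*}
Eliminating $\overline{r'^2}$,
\[
\tfrac76\ub=1+\overline{r^4}+P\,\overline{r^2}+E\,\overline{u^{-2}}\ \ge\ 1+\tfrac49\beta+E .
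\]
Here we used $u<\frac32$ and $\overline{u^{-2}}\ge1/\overline{u^2}\ge1$. This bounds $\ub$ from below, and substituting for $E$ from \eqref{av} gives a second inequality:
\begin{equation}\label{key}
\ub\ge\tfrac67,\qquad 11K+\tfrac{10}3\beta\ge6\epsilon .
\end{equation}

\subsection{Hyperbolicity and uniqueness}

\begin{lemma}\label{hess}
At every simple wave, the Hessian of $S$ is negative definite.
\end{lemma}

\begin{proof}
Let $u$ increase on the half period $[0,T]$. In \eqref{min} we take
\[
\tilde u(x)=\ub+s+(1+t)\bigl(u(x/\vartheta)-\ub\bigr),\qquad0\le x\le\vartheta T .
\]
Then $\Phi(s,t,\vartheta)=J[\tilde u]/T$ is given by
\[
\Phi=\tfrac12(1+t)^2\bigl((K+\beta)\vartheta^{-3}-\beta\vartheta^{-1}\bigr)
+\vartheta\Bigl(\overline{F\bigl(\ub+s+(1+t)(u-\ub)\bigr)}-E\Bigr).
\]
Put $d=2\ub-1>0$. By \eqref{av}, the gradient of $\Phi$ vanishes at $(0,0,1)$, and $\overline{(u-\ub)^3}=K-d\ub\epsilon$. The second derivatives at that point are
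\begin{gather*}
\Phi_{ss}=-d,\qquad \Phi_{st}=-2\ub\epsilon,\qquad \Phi_{s\vartheta}=0,\\
\Phi_{tt}=d\ub\epsilon-K,\qquad \Phi_{t\vartheta}=-4K-2\beta,\qquad \Phi_{\vartheta\vartheta}=6K+5\beta .
\end{gather*}
Choose $\vartheta=1+\frac25t$. The Hessian with respect to $(s,t)$ is then
\[
\begin{pmatrix}-d&-2\ub\epsilon\\-2\ub\epsilon&d\ub\epsilon-Z\end{pmatrix},
\qquad Z=\tfrac{81}{25}K+\tfrac45\beta .
\]
By \eqref{key}, $Z\ge\frac6{25}(11K+\frac{10}3\beta)\ge\frac{36}{25}\epsilon$. Since $d^2+4\ub\epsilon=1$, the determinant is
\[
dZ-\ub\epsilon\ \ge\ \tfrac1{25}(47\ub-36)\,\epsilon>0 .
\]
So the matrix is negative definite. The end values of $\tilde u$ are an invertible affine function of $(s,t)$, and equality holds in \eqref{min} at $s=t=0$. The Hessian of $S$ is therefore negative definite as well.
\end{proof}

\begin{proposition}\label{simple}
For each $E\in[0,\frac16)$ there is exactly one simple wave $\gamma_E$, up to translation. It depends analytically on $E$ and is hyperbolic, with positive Floquet multipliers. On one branch $W_E$ of its unstable manifold, $u'''<0$ at all critical points that lie on the local unstable manifold.
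\end{proposition}

\begin{proof}
Consider a solution near a simple wave, with successive minima and maxima $\dots,m_j,M_j,m_{j+1},\dots$. By \eqref{gen} and reversibility,
\begin{align*}
u'''&=S_1(m_j,M_j)=-S_1(m_j,M_{j-1})&&\text{at the minimum }m_j,\\
u'''&=-S_2(m_j,M_j)=S_2(m_{j+1},M_j)&&\text{at the maximum }M_j .
\end{align*}
The linearized recurrence has a solution $\delta m_j=\mu^{2j}\hat m$, $\delta M_j=\mu^{2j+1}\hat M$ provided that
\[
(\mu+\mu^{-1})^2=\frac{4S_{11}S_{22}}{S_{12}^2},\qquad 2S_{11}\hat m+S_{12}(\mu+\mu^{-1})\hat M=0 .
\]
By Lemma~\ref{hess} there is a root $\mu>1$, and $\hat m,\hat M$ have the same sign. The nontrivial multipliers are $\mu^{\pm2}$. On the branch with $\hat m,\hat M<0$, both sequences of extrema decrease. Since $S_{12}>0$, the formulas above show that $u'''$ has the sign of $M_j-M_{j-1}$ at a minimum, and of $m_{j+1}-m_j$ at a maximum. So $u'''<0$ at both.

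Next, the simple waves with $0\le E\le E_1<\frac16$ form a compact set. Their periods are bounded by Lemma~\ref{osc}(b). A limit of such waves is not an equilibrium, since $\ub\ge\frac67$ and $E<\frac16$. By \eqref{strict}, the limit is again a simple wave. By Lemma~\ref{hess}, each simple wave continues uniquely and analytically in $E$. The number of simple waves is therefore finite and constant on $[0,\frac16)$.

Small Lyapunov orbits are nearly sinusoidal and invariant under reflection, so they are simple. By Corollary~\ref{top}, the number is one.
\end{proof}

\section{Heteroclinic Connections Between Periodic Orbits}\label{S5}

We use two published results on smooth surface diffeomorphisms. Both involve only the map near the compact set in question, so they apply to Poincar\'e maps within an energy level.

\begin{itemize}
\item[(K)] (Katok \cite{Ka}; see also \cite[Supplement]{KH}.) If the topological entropy on a compact invariant set is positive, then every neighborhood of that set contains a horseshoe.
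\item[(BW)] (Burns and Weiss \cite{BW}.) If the stable and unstable curves of a hyperbolic periodic point cross topologically, with any order of contact, then the topological entropy is positive on a compact invariant set near the closure of that homoclinic orbit.
\end{itemize}

\subsection{The case $P\ge0$}

Let $0\le E<\frac16$. We parameterize $W_E$ near $\gamma_E$ by solutions $u_\sigma$, $0<\sigma<\sigma_0$, which have a minimum at $x=0$ and tend to $\gamma_E$ as $\sigma\to0$. Locally in $E$, they depend analytically on $(\sigma,E)$. On $(-\infty,0]$ they are positive, and $u'''<0$ at their critical points. Every solution in $W_E$ is a translate of some $u_\sigma$ with $\sigma$ in a fixed compact subinterval of $(0,\sigma_0)$.

A solution in $W_E$ is \emph{descending} on $(-\infty,X)$ if, on that interval,
\begin{itemize}
\item[(D1)] $u'''<0$ at every critical point;
\item[(D2)] $u$ takes no positive value after a negative value.
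\end{itemize}
A \emph{pulse} is a solution in $W_E$ that is even about a point $X$, its \emph{center}, and is descending on $(-\infty,X)$. A pulse is homoclinic to $\gamma_E$. By Corollary~\ref{top}, the energies of pulses are bounded away from $\frac16$.

\subsubsection{Compactness of pulses}

\begin{lemma}\label{forever}
No solution in $W_E$ is descending on all of $\R$.
\end{lemma}

\begin{proof}
Suppose $u$ is such a solution. If it takes a negative value, then $u\le0$ from that point on. By \eqref{mean}, $u\to0$, which contradicts Lemma~\ref{osc}(a). So $u\ge0$. If $u$ entered the gap, it would decrease to a negative critical value, by Lemma~\ref{osc}(b). Hence $\ell_2<u<\ell_3$, by \eqref{strict}.

All critical points are now nondegenerate, and the laps have bounded length. By (D1) and Lemma~\ref{twist}, the minima decrease strictly, and so do the maxima. Call their limits $m$ and $M$. Then $m<\min\gamma_E$. Also $m<M$, since otherwise $u$ would tend to $0$ without changing sign.

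Take a limit of translates of $u$ toward $+\infty$. It is nonconstant, and it has values in $(\ell_2,\ell_3)$ by \eqref{strict}. All its minima equal $m$ and all its maxima equal $M$. By Lemma~\ref{twist}, its third derivative vanishes at each critical point. It is therefore a simple wave different from $\gamma_E$, contrary to Proposition~\ref{simple}.
\end{proof}

\begin{lemma}\label{compact}
(a) Every sequence of pulses has a subsequence whose parameters $(E,\sigma,X)$ converge, after translation, to those of a pulse.

(b) If $E\ge0$, $u_\sigma$ is even about $X$, and $(E,\sigma,X)$ is close to the parameters of a pulse, then $u_\sigma$ is a pulse.
\end{lemma}

\begin{proof}
(a) We may assume that $E_n\to E<\frac16$, that $\sigma_n\to\sigma\in(0,\sigma_0)$, and that $X_n\to X\le\infty$. The limit $u=u_\sigma$ is global and satisfies (D2) on $(-\infty,X)$. If $X<\infty$, it is even about $X$.

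We first show that $u'''\le0$ at each critical point before $X$. For a nondegenerate point this follows from (D1) by continuity. At a degenerate point with $u'''>0$, the solution increases through $\ell_1$ or $\ell_2$. It has no critical point in the gap. So it crosses from negative to positive values before $X$, which contradicts (D2).

Next, suppose that $u'''=0$ at some critical point before $X$. Let $x_*$ be the first such point, and let $x_-$ be the preceding critical point. Then $u$ is even about $x_*$. The next critical point is $x_+=2x_*-x_-$, and $u'''(x_+)>0$. If $X$ is finite, it is a critical point beyond $x_*$ with $u'''=0$. In all cases, therefore, $x_+<X$, contrary to the previous paragraph.

So $u$ is descending on $(-\infty,X)$, and $X<\infty$ by Lemma~\ref{forever}.

(b) At the center of a pulse we have $u\ne0$, since otherwise $E\ge0$ would force $u\equiv0$. At an earlier zero of $u$, either $u'<0$, or $u'=u''=0$ and $u'''<0$. Hence (D2) persists, by Lemma~\ref{zero}(a).

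Condition (D1) persists by continuity away from the center. Near a nondegenerate center there is no other critical point. A degenerate center cannot be a maximum at level $\ell_2$, because it would be reached through the gap, violating (D2). So it lies at level $\ell_1<0$, where $u''''>0$. Nearby even solutions then have $u'''<0$ on a fixed interval to the left of their centers.
\end{proof}

\subsubsection{Intersection of the invariant manifolds}

At the center of a pulse, we choose a Poincar\'e section of the energy level as follows. If $u''\ne0$, we take $\{u'=0\}$ with coordinates $(q,z)=(u,u''')$. If $u''=0$, we take $\{u'''=0\}$ with coordinates $(q,z)=(u'',u')$. In both cases, reversal of $x$ acts by $R(q,z)=(q,-z)$.

The nearby solutions $u_\sigma$ trace a regular analytic arc $\Gamma_E$ in the section, depending analytically on $E$. This arc lies in the unstable manifold of $\gamma_E$, and $R\Gamma_E$ lies in the stable manifold. By Lemma~\ref{compact}(b), the points of $\Gamma_E$ with $z=0$ are centers of pulses.

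A pulse is \emph{essential} if $z$ changes sign along $\Gamma_E$ at its center. It is \emph{unsplit} if $\Gamma_E$ is there a graph $q=\varphi(z)$ with $\varphi$ even. Passing from one reversible section to another along the flow commutes with $R$, so these notions do not depend on the section.

At an essential pulse that is not unsplit, $\Gamma_E$ and $R\Gamma_E$ cross topologically. To see this, suppose first that $\Gamma_E$ is tangent to $\{z=0\}$. Then the two arcs are graphs $z=\pm\zeta(q)$, and $\zeta$ changes sign. Otherwise they are graphs $q=\varphi(\pm z)$, and $\varphi(z)-\varphi(-z)$ is odd, analytic and not identically zero.

\begin{lemma}\label{exist}
There is an essential pulse with $E=0$.
\end{lemma}

\begin{proof}
Suppose not. In the notation of Lemma~\ref{cont}, let $\mathcal A_n$ be the set of $\sigma$ for which $x_n$ exists, $z_0,\dots,z_n\le0$, and (D2) holds on $(-\infty,x_n]$. We show by induction that $\mathcal A_n=(0,\sigma_0)$. This holds for $n=0$. Assume that it holds for $n-1$.

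The set $\mathcal A_n$ contains all small $\sigma$, and it is closed in $(0,\sigma_0)$ by Lemma~\ref{cont}. If it is not the whole interval, there is a largest $\sigma_*<\sigma_0$ with $(0,\sigma_*]\subset\mathcal A_n$. Near $\sigma_*$, the point $x_n$ still exists, and (D2) persists by Lemma~\ref{zero}(a). So $z_n$ vanishes at $\sigma_*$ and takes positive values arbitrarily close to it on the right.

At $\sigma_*$, the critical point $x_n$ is nondegenerate, since $u\not\equiv0$. Hence $z_n$ is analytic near $\sigma_*$ and changes sign there. No earlier $z_j$ vanishes at $\sigma_*$, because a solution that is even about two points is periodic. Thus $u_{\sigma_*}$ is an essential pulse, contrary to assumption. This completes the induction.

For each $\sigma$, all the $x_n$ now exist, so $u_\sigma$ is global by Lemma~\ref{bound}(b). If some $z_n$ vanished, the first such index would give $z_{n+1}=-z_{n-1}>0$. Hence $u_\sigma$ is descending on $\R$, which contradicts Lemma~\ref{forever}.
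\end{proof}

\begin{lemma}\label{finite}
Only finitely many energies in $[0,\frac16)$ admit an unsplit pulse.
\end{lemma}

\begin{proof}
Otherwise these energies have a largest accumulation point $E_*$, and $E_*<\frac16$ by Corollary~\ref{top}. Take unsplit pulses with distinct energies $E_n\to E_*$. By Lemma~\ref{compact}(a), we may assume that they converge, with their centers, to a pulse of energy $E_*$. We work in a section at its center.

The arcs $\Gamma_{E_n}$ are perpendicular to $\{z=0\}$ at the centers, so the same is true of $\Gamma_{E_*}$. For $E$ near $E_*$, the arc $\Gamma_E$ is therefore a graph $q=\varphi(z,E)$ over a fixed interval $|z|<\delta$, with $\varphi$ analytic. The function $\varphi(z,E)-\varphi(-z,E)$ vanishes identically in $z$ when $E=E_n$. By analyticity it does so for all $E$ near $E_*$.

By Lemma~\ref{compact}(b), every energy slightly greater than $E_*$ then admits an unsplit pulse. This contradicts the choice of $E_*$.
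\end{proof}

\begin{proposition}\label{pos}
If $P\ge0$, every sufficiently small positive energy level contains a horseshoe.
\end{proposition}

\begin{proof}
The sign change of $z$ given by Lemma~\ref{exist} persists along $\Gamma_E$ for small $E>0$. By Lemma~\ref{compact}(b), each such level contains an essential pulse. By Lemma~\ref{finite}, this pulse is not unsplit if $E>0$ is small enough. So the stable and unstable manifolds of $\gamma_E$ cross topologically, and (BW) and (K) apply.
\end{proof}

\subsection{The case $-2<P<0$}

Here we work on the level $E=0$ and shoot with successive extrema, in the manner of Peletier and Troy \cite{PT}. We need two conditions under which a solution has no further critical points. Both rely on the equation in the form $u''''=|P|u''+u^2-u$.

\begin{lemma}\label{escape}
Let $-2<P<0$ and $E=0$.

(a) A minimum with $u>1$ and $u'''>0$ is the last critical point.

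(b) A maximum with $u=1$ and $u'''\le0$ is followed by exactly one more critical point, which is a minimum below $-\frac12$.
\end{lemma}

\begin{proof}
In (a), the derivatives $u',u'',u''',u''''$ are all positive after the minimum.

For (b), recall that $F\le\frac16$ on $[-\frac12,\infty)$. By \eqref{energy}, $u'u'''>0$ whenever $u\ge-\frac12$, $u'\ne0$ and $u''^2\ge\frac13$. Hence the conditions
\begin{equation}\label{cone}
u'u''>0,\qquad u''^2>\tfrac13
\end{equation}
persist as long as $u\ge-\frac12$.

At the given maximum, $u''=-1/\sqrt3$, $u'''\le0$ and $u''''<0$. So \eqref{cone} holds immediately afterward, and $u$ descends through $-\frac12$ with $u''<0$. At the next critical point $F>\frac16$, so $u''>1/\sqrt3$.

At the last zero of $u''$ before this minimum we have $u'''\ge0$. From there on, $u''''>0$ for as long as $u<0$. Thus $u$ returns to $-\frac12$ with $u'>0$ and $u''>1/\sqrt3$. After that, \eqref{cone} holds throughout the interval of existence.
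\end{proof}

\begin{proposition}\label{neg}
If $-2<P<0$, the level $E=0$ contains a horseshoe.
\end{proposition}

\begin{proof}
Consider the even solutions with $E=0$ and a maximum $q_0=s\in[1,\frac32)$ at $x_0=0$. A compact interval of parameters $s$ is a \emph{window of order $n$} if
\begin{itemize}
\item throughout the interval, $x_{2n+1}$ exists and $q_0,q_2,\dots,q_{2n}\ge1$;
\item at both endpoints $x_{2n+1}$ is the last critical point, and the two values of $q_{2n+1}$ have opposite signs.
\end{itemize}
For $s$ near $\frac32$, $u''(0)$ is small and $u''''(0)$ is near $\frac34$. The maximum is then closely followed by a minimum with $u>1$ and $u'''>0$. By Lemma~\ref{escape}, $[1,\frac32-\delta]$ is a window of order $0$ for small $\delta>0$.

We claim that a window of order $n$ contains a window of order $n+1$ on which $q_{2n+1}$ has either prescribed sign. Let $s_e$ be the endpoint with that sign, and let $s_0$ be the zero of $q_{2n+1}$ nearest to $s_e$. At $s_0$ the critical point $x_{2n+1}$ is double, so $x_{2n+2}$ exists and $q_{2n+2}=0$.

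Move from $s_0$ toward $s_e$, up to the first parameter $s_2$ at which $x_{2n+2}$ fails to exist. By Lemma~\ref{cont}, $q_{2n+2}\to\frac32$ and $z_{2n+2}$ has a positive limit. Just before $s_2$, this maximum is therefore closely followed by a minimum with $u>1$ and $u'''>0$, which is the last critical point.

Let $s_1$ be the last parameter before $s_2$ with $q_{2n+2}=1$. There $z_{2n+2}\le0$. Otherwise Lemma~\ref{escape}(b), applied to the reflected solution, would allow only one critical point before $x_{2n+2}$. So at $s_1$ the next critical point is the last one, and it has a negative value. The interval between $s_1$ and a parameter just before $s_2$ is the required window.

By intersecting nested windows, we obtain a global solution with all $q_{2j}\ge1$ whose minima have any prescribed sequence of signs. Choose a sequence in which every finite word occurs infinitely often. Let $\Lambda$ be the set of limit points of $(q_{2j},z_{2j})$, which is compact by Lemma~\ref{bound}.

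Solutions through $\Lambda$ are global, so they stay below $\frac32$ by \eqref{strict}. By Lemma~\ref{cont}, applied in both directions, their critical values of even index are at least $1$. No critical value of odd index is zero, because such a critical point would be double. All their critical points are therefore nondegenerate.

It follows that the map from one maximum to the next is an analytic diffeomorphism near $\Lambda$, and it preserves $\Lambda$. The signs of the minima define a continuous semiconjugacy from $\Lambda$ onto the full shift on two symbols. The entropy on $\Lambda$ is at least $\log2$, and (K) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Periodic waves require $D>0$, and Proposition~\ref{none} shows that $P>-2$ is necessary. For $P\ge0$, the horseshoes are given by Proposition~\ref{pos}. For $-2<P<0$, the horseshoe of Proposition~\ref{neg} persists to all small $E>0$. A heteroclinic orbit between two periodic orbits of a horseshoe approaches each of them exponentially, with an asymptotic phase. It is therefore a TW joining two distinct periodic waves.
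\end{proof}

\section{Discussion and Conclusions}

For $\alpha=0$ and $\alpha=+1$, TWs joining distinct periodic waves exist for every pair $(c,A)$ that admits a periodic wave at all. For $\alpha=-1$ they exist precisely when $c^2+2A>\frac1{16}$. By Theorem~1 of \cite{SBS}, the far-field waves of each such TW satisfy the jump conditions. For every admissible $(c,A)$, we thus obtain infinitely many solutions of the jump conditions that have different wavenumbers on the two sides and are realized by a TW. The same threshold is necessary for a connection between a constant and a periodic wave, as conjectured in \cite{SBS}.

Three questions are left open by these arguments.
\begin{enumerate}
\item We do not decide whether a prescribed pair of periodic waves satisfying the jump conditions is connected. In particular, we do not validate the individual profiles computed in \cite{SBS}, and we do not treat elliptic far-field orbits.
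\item The proof gives no lower bound for $E_0$ or for the splitting of the invariant manifolds.
\item Hyperbolicity here refers to the profile equation. It does not determine the stability of the TWs as solutions of \eqref{pde}.
\end{enumerate}

\end{document}
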